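\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\out}{\mathsf{out}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Faster Cut-Equivalent Trees in Dense Graphs, Classical and Quantum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges and integer weights between $1$ and $W\le n$. A cut-equivalent tree of $G$ stores a minimum cut for every pair of vertices. For simple graphs ($W=1$), [Zhang, 2021] builds such a tree in $\tO(n^2)$ time\footnote{Throughout, $\tO$ suppresses factors $\log^{O(1)}n$.} assuming near-linear time max-flow. Today $\tO(m)$ time is known without assumptions, by [Probst Gutenberg and Yuan, 2026] and [Wice, 2026]. The best quantum bound is $\tO(n^{7/4})$ queries for simple graphs [Senge, 2026].

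We give a randomized algorithm with running time $O(m)+\tO(n^{3/2}\sqrt W)$. This is $O(n^2)$, with no logarithmic factor, for all weights up to $n/\log^{O(1)}n$. We also give a quantum algorithm that finds the tree in $\tO(n^{3/2}\sqrt W)$ time from either the adjacency matrix or the adjacency arrays; its edge weights then follow from the vertex degrees. The quantum bound is optimal up to logarithmic factors, in both models and for every $W\le n$.
\end{abstract}

\section{Introduction}
Gomory and Hu \cite{GH61} showed that $n-1$ max-flow computations suffice to build a weighted tree that displays a minimum $(s,t)$-cut, and its value, for all pairs $s,t$ at once. The cubic barrier for building this \emph{cut-equivalent tree} was first broken in simple graphs, where the time dropped to $\tO(n^{2.5})$ \cite{AKT21a}, then to $n^{2+o(1)}$ \cite{AKT21b,LPS21}, and then to $(m+n^{1.9})^{1+o(1)}$ \cite{AKT22}. Zhang \cite{Zha21} removed the sub-polynomial factor in dense simple graphs under a hypothesis. His algorithm takes $\tO(n^2)$ time if max-flow takes near-linear time, and $\tO(n^{17/8})$ time unconditionally.

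For polynomially bounded weights, the bounds $\tO(n^2)$ \cite{AKL22} and $m^{1+o(1)}$ \cite{ALPS23,AKL25} followed. Very recently, Probst Gutenberg and Yuan \cite{PY26} reduced the problem to max-flow with poly-logarithmic overhead, and Wice \cite{Wic26} solved max-flow in near-linear time. Together these give $\tO(m)$ time, so a classical algorithm has only logarithmic factors left to save.

A quantum algorithm need not read its whole input. Apers and Lee \cite{AL21} find one global minimum cut in $\tO(n^{3/2}\sqrt W)$ time, and show that this is tight. For cut-equivalent trees, the only quantum bound we know of is in \cite[Section 10.33.41]{Sen26}. For a simple graph with degrees between $\delta$ and $\Delta$, it uses $\tO(\min\{m\sqrt\Delta/\delta,\sqrt{mn}\,\Delta^{1/4}\})$ queries to the adjacency arrays. This is $\tO(n^{3/2})$ for nearly regular graphs and $\tO(n^{7/4})$ in general.

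\subsection{Our results}
The input graph $G$ is connected, has no loops or parallel edges, and has weights in $\{1,\dots,W\}$ with $W\le n$. Degrees are weighted degrees.

\begin{theorem}\label{classical}
There is a randomized algorithm that returns a cut-equivalent tree of $G$ with high probability, in expected time $O(m)+\tO(n^{3/2}\sqrt W)$. In particular, for an absolute constant $c$, the time is $O(n^2)$ whenever $W\le n/\log^c n$.
\end{theorem}

\begin{theorem}\label{quantum}
Given quantum access to the adjacency matrix or to the adjacency arrays of $G$, a cut-equivalent tree can be found with high probability in $\tO(n^{3/2}\sqrt W)$ time. The weight of each tree edge is reported either as an integer, or as an integer plus the degree of one of its endpoints.

In both models, every bounded-error quantum algorithm needs $\Omega(n^{3/2}\sqrt W)$ queries, even if it is given all degrees and does not have to report any weights.
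\end{theorem}

In a simple graph the degrees are the lengths of the arrays, so we obtain the tree with all its weights in $\tO(n^{3/2})$ time. In the matrix model the reference to degrees cannot be avoided (Lemma~\ref{degrees}).

The proofs give more when every vertex has at most $\Delta$ neighbors and the input consists of arrays. For any constant $\gamma>0$, the term $n^{3/2}\sqrt W$ in both running times can then be replaced by $n\sqrt{\Delta W}+n^{1+\gamma}$. The quantum query complexity is $n\sqrt{\Delta W}$ up to logarithmic factors, for all $W\le\Delta$ and $56\le\Delta\le n$.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
reference & weights & classical time & quantum cost\\\hline
\cite{Zha21} & $W=1$ & $\tO(n^2)$, conditional & \\\hline
\cite{AKL22} & polynomial & $\tO(n^2)$ & \\\hline
\cite{PY26,Wic26} & polynomial & $\tO(m)$ & \\\hline
\cite{Sen26} & $W=1$ & & $\tO(n^{7/4})$ queries\\\hline
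new & $W\le n$ & $O(m)+\tO(n^{3/2}\sqrt W)$ & $\tO(n^{3/2}\sqrt W)$ time, tight\\\hline
\end{tabular}
\end{center}

\noindent\textbf{Comparison with the ideal bounds.} We do not obtain $O(m)$ classical time for all graphs. Extending the $O(n^2)$ bound from $W=n/\log^c n$ to $W=n$ would already compute the size of a maximum bipartite matching in $O(n^2)$ time (Lemma~\ref{matching}), which to our knowledge is open. Our quantum bounds are tight in terms of $n$, $\Delta$ and $W$, but not in terms of $m$. For simple graphs with uneven degrees, a gap remains between $\sqrt{mn}$ and $\min\{m,n^{3/2}\}$.

\subsection{Technical overview}
We follow a plan that Rubinstein, Schramm and Weinberg \cite{RSW18} and Apers and Lee \cite{AL21} used for global minimum cuts. First sample a sparse graph $H$. Use $H$ to find vertex sets whose interior does not matter. Then collect the remaining edges of $G$ exactly.

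For all pairs, the right sets are those from which a minimum cut removes at most one vertex. We call them \emph{cores}. The edges inside a core can be replaced by a star, using the star transform of Kenneth-Mordoch and Krauthgamer \cite{KK26}. Applied to the friendly cut sparsifiers of \cite{AKT22}, their transform shrinks a simple graph to $\tO(n^{3/2})$ edges.

\paragraph*{The first obstacle} It is not enough that few edges remain. Finding $n^{3/2}$ edges among $n^2$ positions takes $n^{7/4}$ quantum queries. We therefore prove a statement that also locates the edges, and that holds with weights. For every $\ell\le n$, the vertices can be partitioned into cores and sets of size at most $\ell$, so that the edges between parts weigh $\tO(n^2W/\ell)$ in total.

We apply this for $\ell=n/2,n/4,\dots$. At scale $\ell$ we only look for edges inside the small sets of scale $2\ell$. These sets span $O(n\ell)$ pairs, so Grover search costs $\tO(\sqrt{n\ell\cdot n^2W/\ell})=\tO(n^{3/2}\sqrt W)$ at every scale.

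\paragraph*{The second obstacle} Being a core is an exact property of $G$, but we only see $H$. As in \cite{KK26}, we take a side $S$ of a minimum $(s,t)$-cut and remove $s$ from it. Friendliness says that no \emph{single} vertex gains much by leaving $S\setminus\{s\}$. We use the same fact for all \emph{subsets}, and it survives sampling.

To turn an expander of $H$ into a core, we trim it by routing its boundary inwards, as in \cite{SW19}. One flow does not suffice, since the sampling error can hide a long sequence of nearly tied cuts. So we compute a min-cost flow that leaves slack on edges wherever it can, and keep only a region in which all edges have slack. This halves the weight of $S\setminus\{s\}$ as a cut of the region, while the boundary grows by a factor of only $1+O(1/\log n)$. After $O(\log n)$ rounds the cut is gone. A similar trade of a small loss per round against a halving error is used to compute fair cuts \cite{LNPS23}.

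\section{Preliminaries}
For a weighted graph $H$ on $V$ and disjoint $A,B\subseteq V$, let $c_H(A,B)$ be the total weight of the edges between $A$ and $B$. Put $\out_H(A)=c_H(A,V\setminus A)$ and $\deg_H(v)=\out_H(\{v\})$. We write $\partial A$ for the set of edges of $G=(V,E)$ that leave $A$, and $\lambda_G(s,t)$ for the value of a minimum $(s,t)$-cut.

Let $\Delta$ be a power of two with $2\le\Delta\le 2n$ that bounds the number of neighbors of every vertex, and put $\Lambda=\Delta W$. Then $\lambda_G(s,t)\le\Lambda$ for all $s,t$. Fix a constant $\gamma\in(0,1/6]$; hidden factors may depend on it. Classical algorithms run on a word RAM with $O(\log n)$-bit words and access to random words.

\subsection{Cut-equivalent trees and flows}
Deleting an edge from a tree on $V$ splits $V$ in two. This is the \emph{fundamental cut} of the edge. The tree is \emph{cut-equivalent} if, for each of its edges $(a,b)$, the fundamental cut is a minimum $(a,b)$-cut whose value is the weight of the edge. Since $\lambda_G(s,t)\ge\min\{\lambda_G(s,u),\lambda_G(u,t)\}$, any lightest edge on the tree path from $s$ to $t$ then gives a minimum $(s,t)$-cut.

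\begin{lemma}[\cite{Wic26}]\label{mcf}
In a network with polynomially bounded integer data, a max-flow with a minimum cut, or a min-cost flow with optimal prices $y$, can be computed in near-linear expected time. Here an arc $(u,v)$ of cost $\kappa$ is saturated if $y(u)-y(v)>\kappa$, and is empty if $y(u)-y(v)<\kappa$.
\end{lemma}

\begin{lemma}[\cite{PY26}, with Lemma~\ref{mcf}]\label{blackbox}
A cut-equivalent tree of a connected graph with $m_0$ edges and polynomially bounded integer weights can be computed in $\tO(m_0)$ expected time.
\end{lemma}

\subsection{Expander decomposition}
Call $C$ a \emph{$\psi$-expander} in $H$ if $c_H(Z,C\setminus Z)\ge\psi\min\{|Z|,|C\setminus Z|\}$ for all $Z\subseteq C$. We use expander decomposition with vertex demands, in the case where all demands are equal.

\begin{lemma}[\cite{LP20,LS21}]\label{decomp}
There is $\alpha=\log^{O(1)}n$ with the following property. Suppose that the weights of $H$ and the parameter $\psi$ lie in $[1,n^{O(1)}]$, and let $U\subseteq V$. Then $U$ can be partitioned into $\psi$-expanders so that the edges between different expanders weigh at most $\alpha\psi|U|$ in total. The running time is $\tO(n^\gamma)$ times the size of $H[U]$.
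\end{lemma}

\subsection{Sampling by effective resistances}
Let $c_e$ be the weight of the edge $e$ in $G$, and let $R_e$ be its effective resistance. Recall that $\sum_e c_eR_e\le n-1$ in every graph, and that deleting edges never lowers a resistance.

\begin{lemma}[\cite{SS11}]\label{embed}
In near-linear time one can compute vectors $x_v\in\mathbb{R}^d$ with $d=O(\log n)$ and $O(\log n)$-bit entries such that the following holds with high probability. For all $u,v$ in the same component, $\|x_u-x_v\|_2^2$ lies between the effective resistance of $u,v$ and twice that value.
\end{lemma}

Let $\theta\in(0,1)$, let $C_0$ be a large constant, and choose probabilities
\begin{equation}\label{prob}
p_e\ge\min\{1,\;C_0\,\theta^{-2}\ln n\cdot c_eR_e\}.
\end{equation}
Form $H$ by keeping each edge $e$ independently with probability $p_e$, with weight $c_e/p_e$. The analysis of \cite{SS11} also controls any one edge set that is fixed in advance.

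\begin{lemma}\label{sample}
Fix $F\subseteq E$. With probability at least $1-2n^{1-C_0/4}$, for all $Z\subseteq V$ the weights of $F\cap\partial Z$ in $H$ and in $G$ differ by at most $\theta\cdot\out_G(Z)$.
\end{lemma}
\begin{proof}
Let $L$ be the Laplacian of $G$ and $\chi_e$ the signed incidence vector of $e$. Put $A_e=c_eL^{+/2}\chi_e\chi_e^\top L^{+/2}$, so that $\|A_e\|=c_eR_e$ and $\sum_eA_e\preceq I$. Let $\xi_e$ indicate that $e$ is kept, and let $Y=\sum_{e\in F}(\xi_e/p_e-1)A_e$.

Terms with $p_e=1$ vanish. The other terms have mean zero and norm at most $\rho=\theta^2/(C_0\ln n)$, and their second moments sum to at most $\rho I$. By the matrix Bernstein inequality \cite{Tro12}, $\Pr[\|Y\|>\theta]\le 2n\exp(-\theta^2/(4\rho))$. Finally, for $x=L^{1/2}\mathbf{1}_Z$ we have $\|x\|_2^2=\out_G(Z)$, and $x^\top Yx$ is the difference in question.
\end{proof}

\section{Linear time cut-equivalent trees in dense graphs}\label{sec:classical}
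\subsection{The main algorithm}
This section proves Theorem~\ref{classical}. Set $r=\lceil 3\log_2n\rceil+1$ and $\eps=1/(16r)$. For the analysis only, fix one minimum $(s,t)$-cut for every pair $\{s,t\}$, before any random choice is made. We call these the \emph{reference cuts}, and we call $s$ and $t$ the \emph{terminals} of the two sides.

\begin{definition}
A set $K\subseteq V$ is a \emph{core} if every reference cut has a side that contains at most one vertex of $K$.
\end{definition}
Singletons are cores, and so are subsets of cores.

\paragraph*{Preparation} Sample $H$ with $\theta=\eps/4$, using probabilities that satisfy \eqref{prob} and are powers of $1/2$. Since $R_e\ge1/\Lambda$, the weights of $H$ are polynomially bounded integers.

\paragraph*{Iteration} Let $h=\log_2\Delta$ and $\ell_i=\Delta/2^i$ for $0\le i\le h$. For $1\le i\le h$, run the procedure $\textsf{Split}(\ell_i)$ of the next subsection, which looks only at $H$. It returns a partition $\mathcal P_i$ of $V$ in which some parts are \emph{marked}, and every unmarked part has at most $\ell_i$ vertices. The unmarked parts of $\mathcal P_h$ are singletons, and we mark them as well.

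Let $P_0(v)=V$, and let $P_i(v)$ be the intersection of the parts of $\mathcal P_1,\dots,\mathcal P_i$ that contain $v$. Let $i(v)$ be the first $i$ for which $v$ lies in a marked part of $\mathcal P_i$, and put $K(v)=P_{i(v)}(v)$. If $u\in K(v)$, then $i(u)=i(v)$ and $K(u)=K(v)$. Hence the sets $K(v)$ form a partition $\mathcal K$ of $V$.

\paragraph*{The kernel} An edge of $G$ is \emph{external} if it joins two different sets of $\mathcal K$. Put
\[\ext(v)=c_G(\{v\},V\setminus K(v)),\qquad \inn(v)=\deg_G(v)-\ext(v).\]
The \emph{kernel} $G^\star$ contains $V$ and all external edges. For each $K\in\mathcal K$ that spans an edge, it also contains a new \emph{center} $z_K$. Every $v\in K$ with $\inn(v)>0$ is joined to $z_K$ by an edge of weight $\inn(v)$. The kernel is connected, and we compute a cut-equivalent tree $\mathcal T^\star$ of it by Lemma~\ref{blackbox}.

\paragraph*{Removing the centers} Scan the edges of $\mathcal T^\star$ from heaviest to lightest. Contract an edge unless both of its current end nodes contain a vertex of $V$. Return the resulting tree.

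\subsection{Finding cores in expanders}
\paragraph*{Trimming} The procedure $\textsf{Trim}(C,D,\psi)$ takes sets $D\subseteq C\subseteq V$ and a number $\psi>0$. For $K\subseteq C$, let $N(K)$ be the following network on $H[K]$.
\begin{itemize}
\item The capacity of an edge, in either direction, is its weight in $H$.
\item Each $v\in K$ has supply $c_H(\{v\},V\setminus K)+3W$.
\item Each $v\in K\cap D$ has an arc of capacity $\eps\psi$ to a common sink.
\end{itemize}
Start with $K=C$, perform the following round $r$ times, and return $K$.
\begin{enumerate}[(a)]
\item Compute a max-flow in $N(K)$. Delete from $K$ the source side of a minimum cut, and call the remaining set $J$.
\item In $N(J)$, replace each direction of an edge of weight $c$ by an arc of capacity $(1-8\eps)c$ and cost $0$, and an arc of capacity $8\eps c$ and cost $1$. Sink arcs cost $0$. Compute a min-cost flow that routes all the supply, with prices $y$ that vanish at the sink. Replace $K$ by $K'=\{v\in J: y(v)\le0\}$.
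\end{enumerate}
In each of our calls the capacities have a common denominator $n^{O(1)}$, so Lemma~\ref{mcf} applies.

\paragraph*{Splitting} Algorithm~\ref{split} decomposes $H$ into expanders. It then peels small sets and cores off each expander until nothing is left.

\begin{algorithm}[ht]
\caption{\textsf{Split}$(\ell)$, for $1\le\ell\le\Delta$}\label{split}
partition $V$ into $(4\Lambda/\ell)$-expanders of $H$ by Lemma~\ref{decomp}\;
\For{each of these expanders $C$}{
  $\beta_C\leftarrow\out_H(C)+3W|C|$ and $U\leftarrow C$\;
  \While{$U\neq\emptyset$}{
    $\psi\leftarrow4\beta_C/(\eps|U|)$\;
    partition $U$ into $\psi$-expanders of $H$ by Lemma~\ref{decomp}\;
    output those of size at most $\ell$ as unmarked parts, and let $D$ be the union of the others\;
    $K\leftarrow\textsf{Trim}(C,D,\psi)$\;
    output $K\cap D$ as a marked part if it is nonempty, and set $U\leftarrow D\setminus K$\;
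  }
}
\end{algorithm}

\subsection{Proof of correctness}
We begin with the property of minimum cuts that can still be seen in $H$. Call a set $X\subseteq V$ \emph{stable} if
\[2c_H(Z,V\setminus X)\le(1+\eps)\,\out_H(Z)+2W|Z|\qquad\text{for all }Z\subseteq X.\]

\begin{lemma}\label{stable}
With high probability, both of the following hold.
\begin{enumerate}[(1)]
\item $\frac12\out_G(Z)\le\out_H(Z)\le2\,\out_G(Z)$ for all $Z\subseteq V$.
\item For each side $S$ of each reference cut, with terminal $s\in S$, the set $S\setminus\{s\}$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{sample} to $F=E$, which gives (1). Apply it also to $F=\partial X$ for each of the fewer than $n^2$ sets $X=S\setminus\{s\}$.

Let $Z\subseteq X$. Moving $Z$ to the other side keeps the terminals separated, so it cannot lower the value of the cut. Thus $c_G(Z,V\setminus S)\le c_G(Z,S\setminus Z)$, that is, $2c_G(Z,V\setminus S)\le\out_G(Z)$. Since $c_G(Z,\{s\})\le W|Z|$, we get $2c_G(Z,V\setminus X)\le\out_G(Z)+2W|Z|$. The edges between $Z$ and $V\setminus X$ are exactly $\partial X\cap\partial Z$. Therefore
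\[2c_H(Z,V\setminus X)\le(1+2\theta)\,\out_G(Z)+2W|Z|\le\frac{1+2\theta}{1-\theta}\,\out_H(Z)+2W|Z|,\]
and the fraction is at most $1+\eps$.
\end{proof}

From now on we assume that both properties hold. By (1), the total weight of $H$ is at most $n^3$. To analyze a call of \textsf{Trim}, define
\[\Phi(K)=\out_H(K)+3W|K|+\eps\psi|D\setminus K|.\]

\begin{lemma}\label{round}
In every round, the flow of step (b) exists. Its net value on an edge of weight $c$ inside $K'$ is at most $(1-8\eps)c$. Moreover, $(1-8\eps)\Phi(K')\le\Phi(K)$.
\end{lemma}
\begin{proof}
The max-flow of step (a) uses the whole supply of $J$ and saturates all edges from $K\setminus J$ to $J$. So its restriction to $J$ routes all the supply of $N(J)$, and step (b) is feasible.

All arcs that leave the set $\{v:y(v)<0\}$ are empty, including its sink arcs. Every vertex has positive supply, so this set is empty. Hence $y=0$ on $K'$, and the arcs of cost $1$ inside $K'$ are empty. This proves the second statement.

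For the last statement, let $A\subseteq M\subseteq C$ and $M'=M\setminus A$. Suppose that some flow in $N(M)$ saturates the sink arcs of $A$, and sends a net amount of at least $\mu\, c_H(A,M')$ from $A$ to $M'$, where $\mu\le1$. Comparing with the supply of $A$ gives
\[\mu\,c_H(A,M')+\eps\psi|A\cap D|\le c_H(A,V\setminus M)+3W|A|.\]
It follows that
\[\Phi(M')-\Phi(M)=c_H(A,M')-c_H(A,V\setminus M)-3W|A|+\eps\psi|A\cap D|\le(1-\mu)\,c_H(A,M').\]
As $c_H(A,M')\le\Phi(M')$, we obtain $\mu\,\Phi(M')\le\Phi(M)$.

In step (a) this applies with $M=K$, $M'=J$ and $\mu=1$. In step (b) take $M=J$ and $M'=K'$. The vertices of $A$ have positive prices. So their sink arcs and their arcs of cost $0$ into $K'$ are saturated, and all arcs from $K'$ to $A$ are empty. Thus we may take $\mu=1-8\eps$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{trim}
The set $K$ returned by $\textsf{Trim}(C,D,\psi)$ has the following properties.
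\begin{enumerate}[(1)]
\item $\out_H(K)+\eps\psi|D\setminus K|\le2\,(\out_H(C)+3W|C|)$.
\item If $X$ is stable and $\psi|Z\cap D|\le\out_H(Z)$ for all $Z\subseteq X\cap C$, then $X\cap K=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $(1-8\eps)^r\ge1/2$, Lemma~\ref{round} gives $\Phi(K)\le2\Phi(C)$, which implies (1).

For (2), consider one round, with its sets $J\supseteq K'$. Put
\[Z=X\cap J,\qquad a=c_H(Z,V\setminus J),\qquad q=c_H(Z,J\setminus X),\qquad q'=c_H(X\cap K',K'\setminus X).\]
Then $\out_H(Z)=a+q$. The flow of step (b) routes the entire supply $a+3W|Z|$ of $Z$. The sink arcs of $Z$ take at most $\eps\psi|Z\cap D|\le\eps(a+q)$. By Lemma~\ref{round}, the edges from $Z$ to $J\setminus X$ take at most $q-8\eps q'$. Hence
\begin{equation}\label{flow}
(1-\eps)a+3W|Z|+8\eps q'\le(1+\eps)q.
\end{equation}
On the other hand, stability gives $2q\le(1+\eps)(a+q)+2W|Z|$, that is, $(1+\eps)a\ge(1-\eps)q-2W|Z|$. Multiply by $(1-\eps)/(1+\eps)$ and use $(1-\eps)^2\ge(1-3\eps)(1+\eps)$ to get
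\[(1-\eps)a\ge(1-3\eps)q-2W|Z|.\]
Substituting this in \eqref{flow} yields
\begin{equation}\label{decay}
W|Z|+8\eps q'\le4\eps q.
\end{equation}
In particular $q'\le q/2$. The set $J$ of the next round lies inside $K'$, so the next value of $q$ is at most $q'$. In round $r$ we therefore have $q\le n^3/2^{r-1}\le1$. Now \eqref{decay} gives $|Z|<1$, so $Z$ is empty.
\end{proof}

\begin{lemma}\label{cores}
Every marked part is a core. Consequently every set of $\mathcal K$ is a core.
\end{lemma}
\begin{proof}
Consider a marked part $K\cap D$ found by $\textsf{Split}(\ell)$ inside the expander $C$, and consider any reference cut. This cut has value at most $2\Lambda$ in $H$, and $C$ is a $(4\Lambda/\ell)$-expander. So one of its sides $S$ satisfies $|S\cap C|\le\ell/2$. Let $s$ be the terminal of $S$, and let $X=S\setminus\{s\}$, which is stable.

Take $Z\subseteq X\cap C$. Each $\psi$-expander $C'$ that makes up $D$ has more than $\ell\ge2|Z|$ vertices, so $c_H(Z\cap C',C'\setminus Z)\ge\psi|Z\cap C'|$. Summing over $C'$ gives $\out_H(Z)\ge\psi|Z\cap D|$. By Lemma~\ref{trim}(2), $X\cap K=\emptyset$. Thus $S$ contains at most one vertex of $K$.
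\end{proof}

The following is the star transform of \cite{KK26}, with weights.

\begin{lemma}\label{kernel}
Every vertex set $Y$ of $G^\star$ satisfies $\out_{G^\star}(Y)\ge\out_G(Y\cap V)$. Moreover, $\lambda_{G^\star}(s,t)=\lambda_G(s,t)$ for all $s,t\in V$.
\end{lemma}
\begin{proof}
External edges contribute equally in both graphs. For a set $K\in\mathcal K$ with a center, let $Z$ consist of the vertices of $K$ on the side opposite to $z_K$. The star contributes $\sum_{v\in Z}\inn(v)\ge c_G(Z,K\setminus Z)$, with equality if $|Z|\le1$. This proves the inequality. By Lemma~\ref{cores}, the centers can be added to any reference cut so that $|Z|\le1$ for every $K$, and then the value of the cut does not change.
\end{proof}

\begin{lemma}\label{centers}
The algorithm returns a cut-equivalent tree of $G$.
\end{lemma}
\begin{proof}
When an edge $e$ is contracted, one of its end nodes $x$ contains no vertex of $V$. No other edge at $x$ has been scanned yet, since it would have been contracted. So no edge at $x$ is heavier than $e$. A path between two vertices of $V$ that uses $e$ also uses another edge at $x$. Hence the contraction preserves the minimum weight on every such path. It also preserves the fundamental cuts of all other edges.

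At the end, each node contains exactly one vertex of $V$. An edge $(s,t)$ of the final tree thus has weight $\lambda_{G^\star}(s,t)=\lambda_G(s,t)$. By Lemma~\ref{kernel}, its fundamental cut has at most this value in $G$, so it is a minimum $(s,t)$-cut.
\end{proof}

\subsection{Running time analysis}
\begin{lemma}\label{crossing}
The partition $\mathcal P$ returned by $\textsf{Split}(\ell)$ satisfies $\sum_{P\in\mathcal P}\out_G(P)=\tO(n\Lambda/\ell)$. The expected running time is $\tO(n^\gamma)$ times the size of $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{trim}(1), $|D\setminus K|\le2\beta_C/(\eps\psi)=|U|/2$. So the while-loop runs $O(\log n)$ times for each $C$, and the time bound follows from Lemmas~\ref{mcf} and~\ref{decomp}.

The edges cut on line 1 weigh at most $4\alpha n\Lambda/\ell$ in $H$. Since $W\le\Lambda/\ell$, we also have $\sum_C\beta_C\le(8\alpha+3)n\Lambda/\ell$.

Now take an edge inside $C$ that joins two different parts, and consider the last iteration in which both of its ends are in $U$. In that iteration it either joins two different $\psi$-expanders or leaves $K$. In one iteration, such edges weigh at most $\alpha\psi|U|+\out_H(K)\le(4\alpha/\eps+2)\beta_C$. Sum over all iterations and all $C$, and pass to $G$ by Lemma~\ref{stable}(1).
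\end{proof}

Let $b_i(v)=c_G(\{v\},V\setminus P_i(v))$, and let $\nu(v)$ be the number of external edges at $v$.

\begin{lemma}\label{sum}
For $1\le i\le h$ we have $\sum_v\sqrt{\ell_{i-1}(b_i(v)+1)}=\tO(n\sqrt\Lambda)$. Moreover, $\sum_v\nu(v)=\tO(n\sqrt\Lambda)$.
\end{lemma}
\begin{proof}
An edge counted in $b_i(v)$ crosses one of $\mathcal P_1,\dots,\mathcal P_i$. So $\sum_vb_i(v)=\tO(n\Lambda/\ell_i)$ by Lemma~\ref{crossing}. The first bound follows from the Cauchy--Schwarz inequality, as $\ell_{i-1}=2\ell_i\le\Lambda$.

Every external edge at $v$ leads into $P_{i-1}(v)\setminus P_i(v)$ for some $1\le i\le i(v)$. For such $i$, the vertex $v$ has at most $\ell_{i-1}$ neighbors in $P_{i-1}(v)$. Indeed $\ell_0=\Delta$, and for $i\ge2$ the set $P_{i-1}(v)$ lies in an unmarked part of $\mathcal P_{i-1}$. So index $i$ accounts for at most $\min\{\ell_{i-1},b_i(v)\}\le\sqrt{\ell_{i-1}b_i(v)}$ edges at $v$. Now sum over $v$ and $i$.
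\end{proof}

It remains to sample $H$ in constant time per edge. We use uniform sampling followed by a projection to constant dimension, as in \cite{CLM15}.

\begin{lemma}\label{linear}
In expected time $O(m)+\tO(n)$ we can compute powers of $1/2$ that satisfy \eqref{prob} with high probability and have expected sum $\tO(n^{1+2\gamma})$.
\end{lemma}
\begin{proof}
Let $G_0$ contain each edge independently with probability $p=1/\log^{O(1)}n$, with its original weight. Choose $p$ so small that Lemma~\ref{embed} takes $O(m)+\tO(n)$ expected time on $G_0$. Let $R^0_e\ge R_e$ be the resistance in $G_0$ between the ends of $e$, possibly infinite.

Let $\rho_e$ be $c_e$ times the resistance between the ends of $e$ in $G_0-e$. It is independent of the event $e\in G_0$. On that event $c_eR^0_e=\rho_e/(1+\rho_e)$, which we read as $1$ if $\rho_e=\infty$. Hence $p\sum_e\mathbb{E}[\rho_e/(1+\rho_e)]\le n$. Since $c_eR^0_e\le\rho_e$ always holds, we get
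\[\mathbb{E}\sum_e\min\{1,c_eR^0_e\}\le2n/p.\]

Let $x_v\in\mathbb{R}^d$ be the vectors of Lemma~\ref{embed} for $G_0$. Draw $O(1/\gamma)$ uniform vectors $g_j\in\{1,\dots,n\}^d$ and store all products $\langle g_j,x_v\rangle$. For $x\ne0$, conditioning on all coordinates except one where $x$ is largest in absolute value shows that $\Pr[\,|\langle g_j,x\rangle|<n^{1-\gamma}\|x\|_\infty]\le3n^{-\gamma}$. Also $|\langle g_j,x\rangle|\le n\sqrt d\,\|x\|_2$. For an edge $e=(u,v)$, put
\[\widehat R_e=d\,n^{2\gamma-2}\max_j\langle g_j,x_u-x_v\rangle^2,\]
or $\widehat R_e=\infty$ if $u$ and $v$ are not connected in $G_0$. With high probability, $R^0_e\le\widehat R_e\le2d^2n^{2\gamma}R^0_e$ for all $e$. Use $\widehat R_e$ in place of $R_e$ in \eqref{prob}, and round up to a power of $1/2$. This takes constant time per edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Correctness is Lemma~\ref{centers}. By Lemmas~\ref{linear} and~\ref{crossing}, we find $\mathcal K$ in $O(m)+\tO(n^{1+3\gamma})$ expected time. One pass over $E$ then builds $G^\star$. By Lemma~\ref{sum} it has $\tO(n\sqrt\Lambda)$ edges, so the remaining steps take $\tO(n\sqrt\Lambda)$ time. The total is $O(m)+\tO(n\sqrt{\Delta W}+n^{1+3\gamma})$. The failure events have probability $n^{-c}$ for an arbitrarily large constant $c$ and cost polynomial time, so they do not affect the expectation.
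\end{proof}

\section{Quantum cut-equivalent trees}
\subsection{The main algorithm}
This section proves the upper bound in Theorem~\ref{quantum}. In the \emph{matrix model}, a query $(u,v)$ returns the weight of this edge, or $0$ if it is absent. In this model we take $\Delta\ge n$. In the \emph{array model} the lengths of the arrays are known, and a query $(v,j)$ returns the $j$-th neighbor of $v$ and the weight of that edge. As in \cite{AdW22,AL21}, time counts queries, elementary gates and accesses to a quantum-readable memory.

\begin{lemma}\label{tools}
The following hold, with high probability of success.
\begin{enumerate}[(1)]
\item {\rm\cite{BBHT98}} Among $N$ items, we can list all those that satisfy a predicate, or stop after a prescribed number of them. This takes $\tO(\sqrt{N(k+1)})$ time and evaluations, where $k$ is the number of items listed.
\item {\rm\cite{DH96}} A maximum of $N$ values can be found with $\tO(\sqrt N)$ time and evaluations.
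\item {\rm\cite{AdW22}} In either model, a constant-factor spectral sparsifier of $G$ with $\tO(n)$ edges can be computed in $\tO(n\sqrt\Delta)$ time.
\item {\rm\cite{AdW22}} A quantum algorithm that runs in time $T$ and queries a uniformly random string of polynomial length can be simulated, without the string, in $\tO(T)$ time.
\end{enumerate}
\end{lemma}

\paragraph*{Preparation} Apply Lemma~\ref{embed} to the sparsifier of Lemma~\ref{tools}(3). We can then estimate any $R_e$ within a constant factor in $\tO(1)$ time. This defines powers of $1/2$ that satisfy \eqref{prob} and sum to $\tO(n)$. A random string indexed by vertex pairs decides which edges belong to $H$, and we list these edges by Lemma~\ref{tools}(1). Then we compute the sets $P_i(v)$ and the partition $\mathcal K$ classically, as in Section~\ref{sec:classical}.

\paragraph*{A truncated kernel} For each $v$ and each $1\le i\le i(v)$, list the edges from $v$ to $P_{i-1}(v)\setminus P_i(v)$. This finds all external edges and all values $\ext(v)$.

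We cannot afford to compute all values $\inn(v)$. Instead, list edges from $v$ into $K(v)$, and stop after $\ext(v)+1$ of them. Weights are at least $1$, so this determines $\min\{\inn(v),\ext(v)+1\}$. Let $G^\circ$ be the kernel with this number in place of $\inn(v)$, and compute a cut-equivalent tree $\mathcal T^\circ$ of $G^\circ$. Call $v$ \emph{deep} if $\inn(v)>\ext(v)$, and in that case call $(v,z_{K(v)})$ a \emph{deep edge}.

\begin{lemma}\label{deep}
Every deep edge is an edge of $\mathcal T^\circ$. Adding $\inn(v)-\ext(v)-1$ to the weight of the tree edge $(v,z_{K(v)})$, for every deep $v$, gives a cut-equivalent tree $\mathcal T^\star$ of $G^\star$.
\end{lemma}
\begin{proof}
Let $v$ be deep and $z=z_{K(v)}$. Let $(a,z)$ be the last edge on the tree path from $v$ to $z$. Its fundamental cut is a minimum $(a,z)$-cut of $G^\circ$ that separates $v$ from $z$. If $a\ne v$, then moving $v$ to the side of $z$ lowers its value by at least $(\ext(v)+1)-\ext(v)>0$. So $a=v$.

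The graph $G^\star$ arises from $G^\circ$ by raising the weights of the deep edges by the stated amounts. A fundamental cut separates the ends of only one tree edge. So the fundamental cut of a tree edge $(a,b)$ grows by exactly the amount added between $a$ and $b$, while every $(a,b)$-cut grows by at least this amount. Hence it remains a minimum $(a,b)$-cut.
\end{proof}

\paragraph*{Removing the centers} At each center that has a deep edge, use Lemma~\ref{tools}(2) to find a deep edge of largest weight in $\mathcal T^\star$, and compute this weight. Break ties so that it is scanned before the other deep edges at its center. Once it has been scanned, the node of the center contains a vertex of $V$. The other deep edges are therefore never contracted, and we can carry out the scan without knowing their weights.

By Lemma~\ref{centers}, the result is a cut-equivalent tree of $G$. By Lemma~\ref{deep}, every weight that we have not computed equals $\deg_G(v)$ plus a known integer, where $v$ is an endpoint of that edge.

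\subsection{Running time analysis}
\begin{lemma}
The algorithm makes $\tO(n\sqrt{\Delta W})$ queries and takes $\tO(n\sqrt{\Delta W}+n^{1+\gamma})$ time.
\end{lemma}
\begin{proof}
With high probability $H$ has $\tO(n)$ edges, and they lie among at most $n\Delta$ positions of the input. By Lemma~\ref{tools}, we find $H$ in $\tO(n\sqrt\Delta)$ time. The classical steps make no queries. They take $\tO(n^{1+\gamma}+n\sqrt\Lambda)$ time with high probability, if we restart any call that exceeds twice its expected time.

Next, fix $v$ and $1\le i\le i(v)$. We claim that a search among the edges from $v$ into $P_{i-1}(v)$ that lists $k$ edges costs
\[\tO\big(\sqrt{\ell_{i-1}(k+1)}+\nu(v)\big).\]
In the matrix model there are at most $\ell_{i-1}$ positions to search. In the array model, the array of $v$ has at most $\ell_{i-1}+\nu(v)$ entries. We search it if it has at most $2\ell_{i-1}$ entries. Otherwise it has at most $2\nu(v)$ entries, and we read all of them. This proves the claim.

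The search for external edges with index $i$ has $k\le b_i(v)$. The search inside $K(v)$ has $i=i(v)$ and $k\le\ext(v)+1=b_i(v)+1$. By Lemma~\ref{sum}, all these searches together cost $\tO(n\sqrt\Lambda)$.

Finally, consider the maximum at a center $z_K$. In the array model, an array of a vertex $v\in K$ with more than $2|K|$ entries has at most $2\nu(v)$ entries, and we read it in advance. In all other cases, $\inn(v)$ can be evaluated from at most $\min\{\Delta,2|K|\}\le\sqrt{2\Delta|K|}$ input entries. So the maximum costs $\tO(|K|\sqrt\Delta)$, which sums to $\tO(n\sqrt\Delta)$ over all $K$.
\end{proof}

\section{Lower bounds}
The next lemma, with $\Delta=n$, completes the proof of Theorem~\ref{quantum}. It adapts the degree-preserving edge switches used for global minimum cuts in \cite{ER18,AL21}. Comparing the hidden cut with a second cut of fixed value is an idea that also appears in \cite{LRL26}.

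\begin{lemma}\label{lower}
Let $56\le\Delta\le n$ and $1\le W\le\Delta$. In either model, finding the edge set of a cut-equivalent tree takes $\Omega(n\sqrt{\Delta W})$ quantum queries. This holds for a family of graphs with fixed degrees, in which every vertex has at most $\Delta$ neighbors.
\end{lemma}
\begin{proof}
Let $d=\lfloor\Delta/7\rfloor\ge8$ and $k=\lfloor d\min\{W,d\}/8\rfloor$. A \emph{block} encodes a string $x\in\{0,1\}^{d\times d}$ of Hamming weight $|x|\in\{k,k+1\}$. It consists of a vertex $s$ and two sets $A=\{a_i,a'_i,a''_i:1\le i\le d\}$ and $B=\{b_i,b'_i,b''_i:1\le i\le d\}$, with the following edges.
\begin{itemize}
\item Every $a''_i$ is joined to all $a_j$ and all $a'_j$ with weight $W$, and likewise in $B$. So any cut that splits $A$ or $B$ has value at least $dW>4k+2$.
\item If $x_{ij}=0$, there are unit edges $(a_i,a'_j)$ and $(b_i,b'_j)$. If $x_{ij}=1$, there are unit edges $(a_i,b'_j)$ and $(b_i,a'_j)$ instead.
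\item Fixed edges of weight at most $W$ join $s$ to the vertices $a''_i$ with total weight $2k+2$, and to the vertices $b''_i$ with total weight $2k+1$.
\end{itemize}
Take $g=\lfloor n/(6d+1)\rfloor\ge1$ blocks. Connect their vertices $s$, and all leftover vertices, by a path of unit edges. The degrees do not depend on the strings, and each entry of the matrix or of an array depends on at most one bit. In each block,
\[\out_G(A)=2|x|+2k+2,\qquad\out_G(B)=2|x|+2k+1,\qquad\out_G(A\cup B)=4k+3.\]

If $|x|=k$, then $A$ is the unique minimum $(a_1,s)$-cut, so it is a fundamental cut of every cut-equivalent tree. If $|x|=k+1$, then both $B$ and $A\cup B$ are cheaper than $A$. In this case $A$ is a minimum cut for no pair, so it is not a fundamental cut. The tree therefore reveals $|x|$ in every block.

Let $\mathcal X$ be the set of inputs in which exactly $\lfloor g/2\rfloor$ blocks have $|x|=k+1$, and let $\mathcal Y$ be the set of inputs with one more such block. Relate two inputs if they differ in a single bit. Each input in $\mathcal X$ is related to at least $g(d^2-k)/2$ inputs in $\mathcal Y$. Each input in $\mathcal Y$ is related to at least $g(k+1)/2$ inputs in $\mathcal X$. By the adversary bound \cite{Amb02}, the number of queries is at least a constant times the geometric mean of these two numbers, which is $\Omega(n\sqrt{\Delta W})$.
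\end{proof}

We close with the two limitations mentioned in the introduction.

\begin{lemma}\label{degrees}
In the matrix model without given degrees, computing a cut-equivalent tree with explicit weights takes $\Omega(n^2)$ quantum queries, even for simple graphs.
\end{lemma}
\begin{proof}
Add to an arbitrary simple graph a vertex $u$ adjacent to all others. Paths of length at most two show that $\lambda_G(v,u)=\deg_G(v)$ for every $v\ne u$. So the weighted tree determines the number of edges. Computing the parity of $N$ bits takes $\Omega(N)$ quantum queries \cite{BBC01}.
\end{proof}

\begin{lemma}\label{matching}
If cut-equivalent trees can be built in $O(n^2)$ time for $W=n$, then the size of a maximum bipartite matching can be computed in $O(n^2)$ time.
\end{lemma}
\begin{proof}
This is the standard reduction from directed to undirected flow. Take a bipartite graph with sides $L,R$, with $m_0$ unit edges and with degrees $d_v\ge1$. Add two vertices $s$ and $t$. Join each $u\in L$ to $s$ with weight $2$ and to $t$ with weight $d_u$. Join each $v\in R$ to $s$ with weight $d_v$ and to $t$ with weight $2$.

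For $A\subseteq L$ and $B\subseteq R$, the cut $\{s\}\cup A\cup B$ has value $m_0+2\big(|L\setminus A|+|B|+c_G(A,R\setminus B)\big)$. By the max-flow min-cut theorem, the minimum of the expression in parentheses is the size of a maximum matching.
\end{proof}

\begin{thebibliography}{AKT21b}
\small
\bibitem[AdW22]{AdW22} S. Apers and R. de Wolf. Quantum speedup for graph sparsification, cut approximation, and Laplacian solving. \emph{SIAM J. Comput.}, 2022.
\bibitem[AKL+22]{AKL22} A. Abboud, R. Krauthgamer, J. Li, D. Panigrahi, T. Saranurak and O. Trabelsi. Breaking the cubic barrier for all-pairs max-flow: Gomory-Hu tree in nearly quadratic time. FOCS 2022.
\bibitem[AKL+25]{AKL25} A. Abboud, R. Kyng, J. Li, D. Panigrahi, M. Probst Gutenberg, T. Saranurak, W. Yuan and W. Yuan. Deterministic almost-linear-time Gomory-Hu trees. FOCS 2025.
\bibitem[AKT21a]{AKT21a} A. Abboud, R. Krauthgamer and O. Trabelsi. Subcubic algorithms for Gomory-Hu tree in unweighted graphs. STOC 2021.
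\bibitem[AKT21b]{AKT21b} A. Abboud, R. Krauthgamer and O. Trabelsi. APMF $<$ APSP? Gomory-Hu tree for unweighted graphs in almost-quadratic time. FOCS 2021.
\bibitem[AKT22]{AKT22} A. Abboud, R. Krauthgamer and O. Trabelsi. Friendly cut sparsifiers and faster Gomory-Hu trees. SODA 2022.
\bibitem[AL21]{AL21} S. Apers and T. Lee. Quantum complexity of minimum cut. CCC 2021.
\bibitem[ALPS23]{ALPS23} A. Abboud, J. Li, D. Panigrahi and T. Saranurak. All-pairs max-flow is no harder than single-pair max-flow: Gomory-Hu trees in almost-linear time. FOCS 2023.
\bibitem[Amb02]{Amb02} A. Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.}, 2002.
\bibitem[BBC+01]{BBC01} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 2001.
\bibitem[BBHT98]{BBHT98} M. Boyer, G. Brassard, P. H{\o}yer and A. Tapp. Tight bounds on quantum searching. \emph{Fortschritte der Physik}, 1998.
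\bibitem[CLM+15]{CLM15} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. ITCS 2015.
\bibitem[DH96]{DH96} C. D\"urr and P. H{\o}yer. A quantum algorithm for finding the minimum. arXiv:quant-ph/9607014, 1996.
\bibitem[ER18]{ER18} T. Eden and W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. APPROX/RANDOM 2018.
\bibitem[GH61]{GH61} R. E. Gomory and T. C. Hu. Multi-terminal network flows. \emph{J. SIAM}, 1961.
\bibitem[KK26]{KK26} Y. Kenneth-Mordoch and R. Krauthgamer. Faster all-pairs minimum cut: Bypassing exact max-flow. STOC 2026.
\bibitem[LNPS23]{LNPS23} J. Li, D. Nanongkai, D. Panigrahi and T. Saranurak. Near-linear time approximations for cut problems via fair cuts. SODA 2023.
\bibitem[LP20]{LP20} J. Li and D. Panigrahi. Deterministic min-cut in poly-logarithmic max-flows. FOCS 2020.
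\bibitem[LPS21]{LPS21} J. Li, D. Panigrahi and T. Saranurak. A nearly optimal all-pairs min-cuts algorithm in simple graphs. FOCS 2021.
\bibitem[LRL26]{LRL26} T. Lu, R. Ren and S. Liu. Tight quantum query bounds for minimum cut and multicut on dense graphs. arXiv:2611.17845, 2026.
\bibitem[LS21]{LS21} J. Li and T. Saranurak. Deterministic weighted expander decomposition in almost-linear time. arXiv:2106.01567, 2021.
\bibitem[PY26]{PY26} M. Probst Gutenberg and W. Yuan. Deterministic Gomory-Hu trees in polylog maxflows. arXiv:2612.34901, 2026.
\bibitem[RSW18]{RSW18} A. Rubinstein, T. Schramm and S. M. Weinberg. Computing exact minimum cuts without knowing the graph. ITCS 2018.
\bibitem[Sen26]{Sen26} S. Senge. LAIF: Autoresearch for the rest of us. arXiv:2612.01141, 2026.
\bibitem[SS11]{SS11} D. A. Spielman and N. Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 2011.
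\bibitem[SW19]{SW19} T. Saranurak and D. Wang. Expander decomposition and pruning: Faster, stronger, and simpler. SODA 2019.
\bibitem[Tro12]{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.
\bibitem[Wic26]{Wic26} A. Wice. Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.
\bibitem[Zha21]{Zha21} T. Zhang. Faster cut-equivalent trees in simple graphs. arXiv preprint, 2021; ICALP 2022.
\end{thebibliography}

\end{document}
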